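\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\fS{\mathfrak S}
\def\cS{\mathscr S}
\def\rS{\overline{\mathscr S}_q}
\def\pS{\mathscr S^+_q}
\def\cU{\mathscr U_q}
\def\cF{\mathcal F}
\def\bT{\mathbb T}
\def\bW{\mathbb W}
\def\BZ{\mathbb Z}
\def\BN{\mathbb N}
\def\BC{\mathbb C}
\def\fm{\mathfrak m}
\def\ve{\mathbf e}
\def\vb{\mathbf b}
\def\vk{\mathbf k}
\def\vm{\mathbf m}

\begin{document}

\title[Azumaya loci of reduced L\^e--Roger--Yang skein algebras]{Upper cluster structure and Azumaya loci of reduced L\^e--Roger--Yang skein algebras at all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
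\maketitle

\begin{abstract}
We classify the irreducible representations of the reduced L\^e--Roger--Yang skein algebra of a quasi-triangulable surface at every root of unity, and we determine its Azumaya locus. The main tool is a covering of this algebra by generalized Weyl algebras. The covering also shows that the algebra equals its generalized upper quantum cluster algebra over any ground domain. For triangulable surfaces, we give the Frobenius map, the center and the rank at the roots of unity excluded in the work of Huang and Wang, namely those of order divisible by four.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $R$ is a commutative domain in which an invertible element $q^{1/2}$ has been fixed. All surfaces are connected and oriented.

\subsection{(Reduced) L\^e--Roger--Yang skein algebras}
Let $\fS$ be obtained from a compact surface $\overline\fS$ by deleting finitely many \emph{punctures}. The components of $\partial\fS$ are open intervals, called \emph{boundary edges}, and \emph{boundary circles}. Bloomquist, Karuo and L\^e \cite{BKL} attached to $\fS$ the L\^e--Roger--Yang skein algebra $\cS_q(\fS)$, a common generalization of the algebras of \cite{Le} and \cite{RY}. We study its reduced quotient $\rS(\fS)$ and its positively stated subalgebra $\pS(\fS)$, the Muller--Roger--Yang skein algebra.

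Huang and Wang \cite{HW} found a generalized quantum cluster structure, in the sense of \cite{BCDX}, on $\rS(\fS)$. When $q^2$ has odd order, they also constructed a Frobenius map and computed the center and the rank. They named the Azumaya locus as an expected application. We determine this locus and all irreducible representations, with no condition on the order of the root of unity.

Let $g$ be the genus, $a$ the number of interior punctures, $b$ the number of components of $\partial\fS$, and $d$ the number of components of $\partial\overline\fS$ containing a puncture. Set
\[
r=2a+2b+6g+2d-6,\qquad b_+=\max\{b,1\}.
\]
We call $\fS$ \emph{quasi-triangulable} if it has a boundary puncture and is not a monogon, a bigon, or a monogon with a single interior puncture or boundary circle inside. This differs slightly from \cite{HW}: we omit the once-punctured monogon, whose algebra is commutative, and we allow a surface of positive genus with one boundary puncture and no other punctures or boundary circles.

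\subsection{Generalized upper quantum cluster algebras}
Each quasi-triangulation $\Delta$ gives a quantum torus $\bT(\Delta)\supset\rS(\fS)$; see \S\ref{ss-quasi}. The intersection $\cU(\fS)$ of these tori is the generalized upper quantum cluster algebra.

\begin{theorem}[\S\ref{sec-U}]\label{thm-U}
For every quasi-triangulable surface $\fS$ and every ground ring $R$, we have $\rS(\fS)=\cU(\fS)$.
\end{theorem}

Without interior punctures and boundary circles, this is due to Muller \cite{Mu2} when there are at least two boundary punctures; see \cite{LY} for the stated version and \cite{CLS,MQ} for one boundary puncture. For the surfaces of \cite{HW}, the equality is announced there without proof as forthcoming work with Mou, and we claim no priority for the statement. Our proof does not use the equality of $\rS(\fS)$ with the cluster algebra \cite[Theorem 1.2]{HW}.

\subsection{Frobenius maps, centers and ranks}
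Whenever $q$ is a root of unity, we take $R=\BC$ and write
\[
n=\operatorname{ord}(q),\qquad N=\operatorname{ord}(q^4).
\]
The hypothesis in \cite[Theorems 1.3 and 1.4]{HW} is $4\nmid n$. Under it, and for $b\ge1$, the rank of $\pS(\fS)$ over its center is $N^r$ if $n$ is odd, and $2^{2\lfloor (b-1)/2\rfloor}N^r$ if $n\equiv2\pmod4$.

In the remaining case $n=4N$, the Frobenius map has a different source. Let $\fS'$ be obtained by turning each boundary circle $v$ into an interior puncture, with peripheral loop $\alpha_v$. Put
\[
\eta^{1/2}=(q^{1/2})^{N^2},\qquad \cS^\vee_\eta(\fS)=\cS^+_\eta(\fS')/(\alpha_v\mid v\text{ a boundary circle of }\fS).
\]
A crossingless diagram is \emph{even} if it has no ends on boundary circles and its complement has a checkerboard coloring by $0,1$ with the following two properties. Every boundary circle has color $0$. The number of ends on a boundary edge is congruent modulo $4$ to twice the color at either end puncture of that edge.

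Let $\mathfrak M$ (resp.\ $\mathfrak M_1$) be the annulus with one boundary (resp.\ interior) puncture. Their algebras are commutative.

\begin{theorem}[\S\ref{sec-center}]\label{thm-center}
Let $\fS\ne\mathfrak M,\mathfrak M_1$ be triangulable, and suppose that $4\mid n$.
\begin{enumerate}
\item[\rm(a)] There is an algebra embedding $\cF\colon\cS^\vee_\eta(\fS)\to\pS(\fS)$ that replaces each arc component of a tangle by $N$ parallel copies and threads each loop by the Chebyshev polynomial $T_N$.
\item[\rm(b)] The center of $\pS(\fS)$ is generated by the peripheral loops, the boundary elements $A_E$ of \S\ref{ss-skein}, and the elements $\cF(\alpha)$ with $\alpha$ even. The center of $\rS(\fS)$ is obtained by inverting the $A_E$.
\item[\rm(c)] Both algebras are finitely generated domains that are finite modules over their centers, of rank $2^{2g+2b_+-2}N^r$.
\end{enumerate}
\end{theorem}

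Part (a) is a short consequence of \cite{BW,BL}. For $b=0$, parts (b) and (c) are in \cite{FKL1,FKL2}, whose leading term method we follow. Odd orders were treated in \cite{Kor,KMW} before \cite{HW}. For stated skein algebras at even orders, see \cite{Yu,KW}.

\subsection{Irreducible representations and Azumaya loci}
Let $\fS$ be quasi-triangulable and $q$ any root of unity. Let $D^2$ be the rank of $\rS(\fS)$ over its center, as given above. Each arc $\gamma$ has a cluster variable $A_\gamma$, and $A_\gamma^n$ is central. Each interior puncture $p$ has a central peripheral loop $\alpha_p$. An arc \emph{encloses} an interior puncture or a boundary circle if it cuts off a monogon containing it and nothing else.

\begin{definition}\label{def-main}
Let $\fm$ be a maximal ideal of the center of $\rS(\fS)$. An arc $\gamma$ is \emph{null} if $A_\gamma^n\in\fm$.
\begin{enumerate}
\item[(a)] An interior puncture $p$ is \emph{resonant} if all arcs enclosing it are null and
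\begin{equation}\label{eq-special}
\alpha_p\equiv\pm(q^{2j_p}+q^{-2j_p})\pmod\fm\qquad\text{for some }0<j_p<N.
\end{equation}
Let $\mathcal P_\fm$ be the set of resonant punctures.
\item[(b)] Let $z$ be the number of boundary circles $v$ such that all arcs enclosing $v$ are null.
\item[(c)] We call $\fm$ \emph{exceptional} if every triangle of every quasi-triangulation has a null side, and every arc enclosing an interior puncture is null.
\end{enumerate}
Finally, put
\[
s(\fm)=\begin{cases}
z,& n\equiv2\pmod 4\text{ and $b$ is odd},\\
\max\{z-1,0\},& n\equiv2\pmod 4\text{ and $b$ is even},\\
1,& 4\mid n\text{ and $\fm$ is exceptional},\\
0,&\text{in all other cases}.
\end{cases}
\]
\end{definition}

The following is our main result.

\begin{theorem}[\S\ref{sec-Azu}]\label{thm-Azu}
Let $\fS$ be quasi-triangulable, let $q$ be any root of unity, and put $s=s(\fm)$. The irreducible representations of $\rS(\fS)$ with central character $\fm$ fall into families indexed by the subsets $I\subset\mathcal P_\fm$. Each family has one member if $s$ is even and two if $s$ is odd. Its members have dimension
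\[
2^{-\lceil s/2\rceil}\,D\,\prod_{p\in I}\frac{j_p}{N}\prod_{p\in\mathcal P_\fm\setminus I}\frac{N-j_p}{N}.
\]
In particular, $\fm$ lies in the Azumaya locus if and only if $\mathcal P_\fm=\emptyset$ and $s(\fm)=0$.
\end{theorem}

The closest earlier result is due to Karuo and Korinman \cite{KK}, and builds on \cite{MNTY}. They classify the irreducible representations, and more generally the indecomposable semi-weight ones, under three assumptions: $n$ is odd; there are no boundary circles; and either there are no interior punctures or some boundary component has at least two punctures. Theorem~\ref{thm-Azu} removes all three for irreducible representations. The invariant $s$ is visible only at even orders, where it produces new non-Azumaya points (Remark~\ref{rem-ex}).

The idea of covering a cluster algebra by isolated seeds comes from Muller \cite{Mu1}. Lemma~\ref{lem-triangle} and Proposition~\ref{prop-adapted} are quantum versions of arguments of Beyer and Muller on deep points \cite{BM}. The modules we construct are weight modules of generalized Weyl algebras \cite{Ba}. We do not determine the Azumaya locus for surfaces without boundary punctures.

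\section{(Reduced) L\^e--Roger--Yang skein algebras}

This section fixes notation and states the results we take from the literature.

\subsection{Skein algebras}\label{ss-skein}
The algebra $\cS_q(\fS)$ is spanned by framed tangles in $\fS\times(-1,1)$ whose ends on boundary edges carry states $\pm$. The relations are those of Kauffman, L\^e and Roger--Yang \cite{BKL}, and $xy$ is obtained by placing $x$ above $y$. In \cite{HW} each boundary circle $v$ carries a parameter $v^{1/2}$. Rescaling a tangle by $v^{1/2}$ for each end on $v$ identifies that algebra with the one in which $v^{1/2}=1$, taken over $R[v^{\pm1/2}]$. We therefore set $v^{1/2}=1$.

We use the following relations; for (R2) see \cite[Lemma 2.4]{Le}.
\begin{enumerate}
\item[(R1)] Suppose two ends are adjacent on a boundary edge and consecutive in height, in a suitable order. Then $X_{+-}=q^2X_{-+}+q^{-1/2}X_\cup$, where the subscripts give the states and $X_\cup$ is obtained by joining the two ends.
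\item[(R2)] Suppose two ends on a boundary edge are consecutive in height. Exchanging their heights multiplies the diagram by a power of $q$. If their states differ, it may also add a multiple of the diagram with the two states interchanged. This extra term arises for only one of the two arrangements of the states, so it always moves the state $-$ in the same direction along the edge.
\item[(R3)] A small loop around a boundary circle equals $q+q^{-1}$.
\end{enumerate}
The algebra $\pS(\fS)$ has a basis $B^+$ of positively stated crossingless diagrams. These have at most one end on each boundary circle, no trivial components, and no loops as in (R3).

An \emph{arc} is a nontrivial simple ideal arc between boundary punctures, up to isotopy; boundary edges are arcs. Slide the ends of an arc $\gamma$ to the left onto boundary edges, give them the state $+$, and normalize as in \cite[\S2]{HW}. This gives an element $\hat A_\gamma$. We call $\gamma$ \emph{pending} if it encloses a boundary circle. In that case $A_\gamma$ denotes the normalized curve inside the monogon from the circle to the puncture, and $\hat A_\gamma=A_\gamma^2$. For all other arcs, $A_\gamma=\hat A_\gamma$.

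For a component $E$ of $\partial\overline\fS$ containing a puncture, let $A_E$ be the normalized product of the $A_e$ over the boundary edges $e\subset E$. The elements $A_E$ and $\alpha_p$ are central. For triangulable $\fS$ we have \cite[Lemma 2.10]{HW}
\begin{equation}\label{eq-loc}
\rS(\fS)=\pS(\fS)[A_e^{-1}\mid e\text{ a boundary edge}].
\end{equation}
Two elements \emph{$q$-commute} if they commute up to a power of $q$.

\subsection{Quasi-triangulations}\label{ss-quasi}
Let $\fS$ be quasi-triangulable. A \emph{quasi-triangulation} $\Delta$ is a maximal set of distinct, pairwise disjoint arcs. Its faces are triangles with three distinct sides, and monogons cut off by enclosing arcs. Any two triangles are linked by a chain of triangles in which consecutive members share a side. Each arc $\gamma\in\Delta$ that is not a boundary edge has a \emph{flip} $\gamma'$.

Let $\ve_\gamma$ be the standard basis of $\BZ^\Delta$. Put $\hat\ve_\gamma=2\ve_\gamma$ and $c_\gamma=2$ if $\gamma$ is pending. Otherwise put $\hat\ve_\gamma=\ve_\gamma$ and $c_\gamma=4$. For a non-boundary arc $\gamma$, define
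\[
\vb_\gamma=\sum_T(\hat\ve_{\delta_1}-\hat\ve_{\delta_2}),\qquad
P_\gamma(Y)=\begin{cases}1+\alpha_pY+Y^2,&\gamma\text{ encloses an interior puncture }p,\\1+Y,&\text{otherwise}.\end{cases}
\]
Here $T$ runs over the one or two triangles containing $\gamma$, and $\gamma,\delta_1,\delta_2$ are the sides of $T$ in counterclockwise order.

\begin{proposition}[{\cite[Propositions 2.7, 2.11, 4.1, 4.2]{HW}}]\label{prop-seed}
\leavevmode
\begin{enumerate}
\item[\rm(a)] For $\gamma,\delta\in\Delta$ we have $A_\gamma A_\delta=q^{\Lambda(\ve_\gamma,\ve_\delta)}A_\delta A_\gamma$. The skew form $\Lambda$ is a sum of signs, one for each pair of ends of the curves $A_\gamma,A_\delta$ at a common boundary puncture, given by their order around it. The $A_\gamma^{\pm1}$ generate a quantum torus $\bT(\Delta)$ over the polynomial ring $R[\alpha_p]_p$, and $\rS(\fS)\subset\bT(\Delta)\subset\operatorname{Frac}\rS(\fS)$.
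\item[\rm(b)] $\Lambda(\vb_\gamma,\vk)=c_\gamma k_\gamma$ for all $\vk\in\BZ^\Delta$.
\item[\rm(c)] Write $A(\vk)$ for Weyl-normalized monomials and put $Y_\gamma=q^{c_\gamma/2}A(\vb_\gamma)$. Then
\[
A_{\gamma'}=U_\gamma P_\gamma(Y_\gamma)A_\gamma^{-1},
\]
where $U_\gamma$ is a power of $q^{1/2}$ times a monomial in the variables of the other sides of the triangles containing $\gamma$.
\end{enumerate}
\end{proposition}

Part (c) is the mutation formula of \cite{HW}, rewritten using (b). For the surfaces that we allow in addition to those of \cite{HW}, the proposition is in \cite[\S\S6--7]{Mu2} and \cite{LY}.

Let $\mathbf 1\in\BZ^\Delta$ be the sum of the $\ve_e$ over all boundary edges. Index the coordinates of $\mathbb F_2^b$ by the boundary punctures and the boundary circles, and let $\partial\colon\BZ^\Delta\to\mathbb F_2^b$ send $\ve_\gamma$ to the sum of the two ends of the curve $A_\gamma$. The description of $\Lambda$ in (a) gives
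\begin{equation}\label{eq-mod2}
\Lambda(\mathbf 1,\vk)=0,\qquad \Lambda(\vk,\vk')\equiv\partial\vk\cdot\partial\vk'\pmod 2.
\end{equation}

\subsection{Ideal triangulations and degrees}\label{ss-degree}
Let $\fS\ne\mathfrak M,\mathfrak M_1$ be triangulable, that is, $\fS$ has a puncture and is not a monogon, a bigon, or a sphere with at most two punctures. Let $\lambda$ be an ideal triangulation, using all punctures as vertices. Its faces are triangles and monogons containing one boundary circle, and every edge is a side of a triangle.

If a corner $c$ of a triangle lies between the sides $e_1,e_2$ and opposite to $e_3$, put
\[
f_c(\vm)=\tfrac12\bigl(\vm(e_1)+\vm(e_2)-\vm(e_3)\bigr),\qquad \vm\in\BZ^\lambda.
\]
Let $L\subset\BZ^\lambda$ be the lattice on which all $f_c$ are integers. Let $\Gamma\subset L$ be the finitely generated monoid on which they are also nonnegative; it generates $L$. Let $Q$ be the usual skew form on $\BZ^\lambda$, to which each corner of a triangle contributes $\pm1$.

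\begin{proposition}[{\cite{BKL}, \cite[Theorem 2.12, Lemmas 2.14, 2.15, 2.18]{HW}}]\label{prop-deg}
Intersection numbers with the edges of $\lambda$ give a bijection $\deg\colon B^+\to\Gamma$. Define the degree and the leading term of a nonzero element of $\pS(\fS)$ by a lexicographic order on $\BN^\lambda$. Then
\[
\deg(xy)=\deg x+\deg y,\qquad \operatorname{lt}(xy)=q^{Q(\deg x,\deg y)}\operatorname{lt}(yx).
\]
Moreover, $\pS(\fS)$ embeds in the quantum torus of the lattice $L$ with form $Q$.
\end{proposition}

\section{Generalized upper quantum cluster structures}\label{sec-U}

In this section $\fS$ is quasi-triangulable, $R$ is arbitrary, and $S=\rS(\fS)$. We show that every simple $S$-module survives in a localization of $S$ that is a generalized Weyl algebra. Theorem~\ref{thm-U} follows.

\subsection{Null arcs}
The first lemma uses an argument of Muller \cite[\S4]{Mu2}.

\begin{lemma}\label{lem-ore}
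For every arc $\gamma$ and $x\in S$, there is $k\ge0$ with $A_\gamma^kx\in SA_\gamma$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\hat A_\gamma$. The boundary variables $q$-commute with $\hat A_\gamma$, so by \eqref{eq-loc} we may assume $x\in B^+$. Slide the ends of $x$ on boundary edges back to the punctures, and induct on the number $k$ of crossings of $x$ with $\gamma$. If $k=0$, then $x$ and $\hat A_\gamma$ $q$-commute by (R2).

If $k>0$, the crossings divide $\gamma$ into segments $s_0,\dots,s_k$. Smooth all crossings of $\hat A_\gamma x$ in any way. Draw a copy of $\gamma$ passing through the $k$ gaps created by the smoothings. It can be chosen to meet the new diagram only in $s_1,\dots,s_{k-1}$, and at most once in each. Thus $\hat A_\gamma x$ is a combination of basis elements that cross $\gamma$ fewer than $k$ times.
\end{proof}

Let $M$ be a simple left $S$-module. Iterating Lemma~\ref{lem-ore} shows that the vectors killed by some power of $A_\gamma$ form a submodule. So $A_\gamma$ is either injective or locally nilpotent on $M$. In the second case we call $\gamma$ \emph{null} for $M$. Boundary edges are never null.

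\begin{lemma}\label{lem-triangle}
Let $\delta_1,\delta_2,\delta_3$ be the sides of a triangle. Then $\hat A_{\delta_3}\in S\hat A_{\delta_1}+S\hat A_{\delta_2}$. If two sides of a triangle are null for $M$, so is the third.
\end{lemma}

\begin{proof}
Let $X$ be the crossingless diagram obtained from $\delta_1\cup\delta_2$ by sliding all ends to the left. The two ends coming from the corner between $\delta_1$ and $\delta_2$ are adjacent, and joining them gives the diagram of $\delta_3$. By (R1), $\hat A_{\delta_3}$ is a linear combination of two copies of $X$, each with exactly one state $-$.

We claim that $X$, with any height order and exactly one state $-$, lies in the left ideal $S\hat A_{\delta_1}+S\hat A_{\delta_2}$. One component $\delta_i$ is positively stated. Use (R2) to move its ends below those of the other component. The main term is then a product whose lower factor is a multiple of $\hat A_{\delta_i}$. Each extra term is again $X$ with exactly one state $-$, which has moved along its boundary edge in the fixed direction. The claim follows by induction on the position of this state.

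If $\delta_1$ and $\delta_2$ are null, then the $q$-commuting, locally nilpotent operators $A_{\delta_1},A_{\delta_2}$ kill a common nonzero vector. So does $\hat A_{\delta_3}$, and hence $\delta_3$ is null.
\end{proof}

We say that $\Delta$ is \emph{adapted} to $M$ if each triangle has at most one null side and the flip of each null arc of $\Delta$ is null.

\begin{proposition}\label{prop-adapted}
Any quasi-triangulation can be made adapted to $M$ by flipping only null arcs.
\end{proposition}

\begin{proof}
Call a triangle \emph{bad} if all its sides are null. By Lemma~\ref{lem-triangle}, any other triangle has at most one null side. A triangle containing a boundary edge is not bad. So, if there is a bad triangle, some bad triangle shares a side $\gamma$ with a triangle $T$ that is not bad. The other two sides of $T$ are not null. After flipping $\gamma$, each of the two new triangles contains one of them, so the number of bad triangles drops. Repeat until there are none.

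Now suppose that $\gamma$ is null but $\gamma'$ is not. Flipping $\gamma$ creates no bad triangle and lowers the number of null arcs, so this process also stops.
\end{proof}

\subsection{Generalized Weyl charts}
Let $J\subset\Delta$ be a set of non-boundary arcs such that no triangle has two sides in $J$. Let $\bT_0\subset\bT(\Delta)$ be generated by the $\alpha_p$ and the $A_\delta^{\pm1}$ with $\delta\notin J$. For $\gamma\in J$, the elements $U_\gamma$ and $Y_\gamma$ lie in $\bT_0$. By Proposition~\ref{prop-seed}(b), $Y_\gamma$ commutes with $A_\delta$ for all $\delta\in\Delta\setminus\{\gamma\}$, so it is central in $\bT_0$. Put
\[
\omega_\gamma=q^{c_\gamma},\qquad B_\gamma=U_\gamma^{-1}A_{\gamma'}=P_\gamma(Y_\gamma)A_\gamma^{-1}.
\]
Then
\begin{equation}\label{eq-gwa}
\begin{aligned}
Y_\gamma A_\gamma&=\omega_\gamma A_\gamma Y_\gamma,& B_\gamma A_\gamma&=P_\gamma(Y_\gamma),\\
Y_\gamma B_\gamma&=\omega_\gamma^{-1}B_\gamma Y_\gamma,& A_\gamma B_\gamma&=P_\gamma(\omega_\gamma^{-1}Y_\gamma).
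\end{aligned}
\end{equation}
The elements $A_\gamma,B_\gamma$ $q$-commute with the monomials of $\bT_0$, and with $A_\delta,B_\delta$ for $\delta\in J\setminus\{\gamma\}$. Fix an order on $J$ and define
\[
W_\vk=\prod_{k_\gamma\ge0}A_\gamma^{k_\gamma}\prod_{k_\gamma<0}B_\gamma^{-k_\gamma}\quad(\vk\in\BZ^J),\qquad
\bW_J=\bigoplus_{\vk\in\BZ^J}\bT_0W_\vk\subset\bT(\Delta).
\]

\begin{proposition}\label{prop-chart}
$\bW_J$ is a $\BZ^J$-graded algebra containing $\cU(\fS)$. For each $x\in\bW_J$ there is $\vk\in\BN^{\Delta\setminus J}$ with $A(\vk)x\in S$.
\end{proposition}

\begin{proof}
For $I\subset J$, the arcs of $I$ can be flipped simultaneously, giving a quasi-triangulation $\Delta_I$. We have
\[
\bT(\Delta_I)=\bigoplus_{\vk\in\BZ^J}\bT_0\prod_{\gamma\in I}B_\gamma^{-k_\gamma}\prod_{\gamma\in J\setminus I}A_\gamma^{k_\gamma}.
\]
The $\vk$-th summand lies in $\operatorname{Frac}(\bT_0)A(\vk)$, and the sum of the latter spaces is direct. Let $x\in\bigcap_I\bT(\Delta_I)$. Taking $I=\{\gamma\mid k_\gamma<0\}$ shows that the $\vk$-th component of $x$ lies in $\bT_0W_\vk$. Conversely, $\bT_0$, $A_\gamma$ and $A_{\gamma'}$ lie in every $\bT(\Delta_I)$. Hence $\bW_J=\bigcap_I\bT(\Delta_I)$, which gives the first assertion. The second holds because $W_\vk\in\bT_0S$.
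\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-U}]
We have $S\subset\cU(\fS)$ by Proposition~\ref{prop-seed}(a). Suppose that the left $S$-module $\cU(\fS)/S$ is nonzero. Then it has a simple subquotient $M$. Choose $\Delta$ adapted to $M$, and let $J$ be its set of null arcs. By Proposition~\ref{prop-chart}, every element of $M$ is killed by some $A(\vk)$ with $\vk\in\BN^{\Delta\setminus J}$. But these monomials act injectively on $M$, a contradiction.
\end{proof}

\section{Frobenius maps, centers and ranks}\label{sec-center}

In this section $n=4N$, so that $q^{2N}=-1$. We keep the surface and the notation of \S\ref{ss-degree}. We first construct $\cF$, then compute the radical of $Q$ modulo $n$.

\subsection{The Frobenius map}
For a surface without boundary circles, there is an algebra homomorphism $\Phi\colon\cS^+_\eta\to\pS$ given by the threading in Theorem~\ref{thm-center}(a) \cite{BW,LP,BL}. Its image is skew-transparent: passing a strand once through a threaded component multiplies the element by $q^{2N}=-1$; see \cite{LP} and \cite[Theorem 4.10]{BL}.

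\begin{proof}[Proof of Theorem~\ref{thm-center}(a)]
Compose $\Phi$ for $\fS'$ with the natural map $\pS(\fS')\to\pS(\fS)$. By (R3), the composite sends $\alpha_v$ to $T_N(q+q^{-1})=q^N+q^{-N}=0$. It therefore factors through a homomorphism $\cF$ on $\cS^\vee_\eta(\fS)$.

The elements $\alpha\in B^+$ without ends on boundary circles form a basis of $\cS_\eta^\vee(\fS)$. Up to a power of $q^{1/2}$, the element $\cF(\alpha)$ is a product of $N$-th powers of the arc components and of $T_N$ applied to the loop components. Hence
\begin{equation}\label{eq-degF}
\deg\cF(\alpha)=N\deg\alpha,
\end{equation}
and $\cF$ is injective.
\end{proof}

\begin{lemma}\label{lem-comm}
Let $\alpha,\beta\in B^+$, where $\alpha$ has no ends on boundary circles. Then
\[
\cF(\alpha)\beta=q^{NQ(\deg\alpha,\deg\beta)}\beta\,\cF(\alpha).
\]
\end{lemma}

\begin{proof}
Let $\fS''$ be obtained by deleting one point from each boundary circle, and give the state $+$ to the ends of $\beta$ on the new boundary edges. In $\pS(\fS'')$, move $\beta$ from below $\Phi(\alpha)$ to above it. Skew-transparency and (R2) give $\Phi(\alpha)\beta=\kappa\,\beta\,\Phi(\alpha)$ for a scalar $\kappa$.

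Both sides have at most one end on each new edge. Expanding them in the basis of $\pS(\fS'')$ therefore uses only the Kauffman relations and the relations at the old boundary edges. These hold in $\pS(\fS)$ as well, so $\cF(\alpha)\beta=\kappa\,\beta\,\cF(\alpha)$. Proposition~\ref{prop-deg} and \eqref{eq-degF} determine $\kappa$.
\end{proof}

\subsection{The radical of $Q$}
An edge of $\lambda$ is \emph{outer} if it is a boundary edge or bounds a monogon, and \emph{inner} otherwise. There are $b$ outer edges. Two corners of triangles are \emph{neighbors} across $e$ if either $e$ is inner and they lie on its two sides at the same end, or $e$ is outer and they lie at its two ends. If $c,c'$ are neighbors across $e$, the definition of $Q$ gives, for $\vm\in L$,
\begin{equation}\label{eq-Q}
Q(\vm,\ve_e)=\begin{cases}\pm2\bigl(f_c(\vm)-f_{c'}(\vm)\bigr),&e\text{ inner},\\ \pm\bigl(f_c(\vm)-f_{c'}(\vm)\bigr),&e\text{ outer}.\end{cases}
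\end{equation}

The neighbor relation divides the corners into $a+d$ classes $\pi$, one for each interior puncture and one for each punctured component of $\partial\overline\fS$. Let $\vm_\pi$ be the degree of the corresponding element $\alpha_p$ or $A_E$. Then $f_c(\vm_\pi)$ is $1$ for $c\in\pi$ and $0$ otherwise. So the $\vm_\pi$ form a basis of a direct summand $L^\circ$ of $L$, and $Q(L^\circ,\BZ^\lambda)=0$ by \eqref{eq-Q}.

Let $K\subset L$ consist of the vectors that are even on inner edges and divisible by $4$ on outer edges. For $j\ge1$, put $L_j=\{\vm\in L\mid Q(\vm,L)\subset j\BZ\}$.

\begin{lemma}\label{lem-lattice}
\leavevmode
\begin{enumerate}
\item[\rm(a)] $L_4=K+L^\circ$, and $\alpha\in B^+$ is even if and only if $\deg\alpha\in L_4$.
\item[\rm(b)] $L_n=L^\circ+NL_4$ and $\Gamma\cap L_n=\sum_\pi\BN\vm_\pi+N(\Gamma\cap L_4)$.
\item[\rm(c)] $[L:L_n]=2^{2g+2b_+-2}N^r$.
\end{enumerate}
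\end{lemma}

\begin{proof}
(a) A vector $\vm$ lies in $K+L^\circ$ exactly when there are numbers $\kappa_\pi\in\{0,1\}$ such that
\begin{equation}\label{eq-color}
\vm(e)\equiv\kappa_\pi+\kappa_{\pi'}\pmod2\ \ (e\text{ inner}),\qquad \vm(e)\equiv2\kappa_\pi\pmod4\ \ (e\text{ outer}),
\end{equation}
where $\pi,\pi'$ are the classes at the ends of $e$. Formula \eqref{eq-Q} gives $K+L^\circ\subset L_4$.

Conversely, let $\vm\in L_4$. The lattice $L$ is the kernel of the map that sums the entries modulo $2$ around each triangle. The functional $Q(\vm,\cdot)\bmod 4$ vanishes on this kernel. So there are $\epsilon_T\in\{0,1\}$ with
\[
Q(\vm,\vk)\equiv2\sum_T\epsilon_T\sum_{e\text{ side of }T}\vk(e)\pmod4\qquad(\vk\in\BZ^\lambda).
\]
Let $T(c)$ be the triangle containing the corner $c$. Taking $\vk=\ve_e$ and using \eqref{eq-Q}, we see that $f_c(\vm)+\epsilon_{T(c)}\bmod 2$ is equal on neighbors. Let $\kappa_\pi$ be its value on $\pi$. If $c,c'$ are the corners of a triangle $T$ at the two ends of $e$, then $\vm(e)=f_c(\vm)+f_{c'}(\vm)$. This gives the first congruence in \eqref{eq-color}. For outer $e$ we also have $f_c(\vm)-f_{c'}(\vm)\equiv2\epsilon_T\pmod4$, which gives the second.

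If $\vm(e)$ is even on a monogon edge $e$, the diagram of degree $\vm$ meets that monogon in $\vm(e)/2$ parallel strands separating the circle from the puncture. If $\vm(e)$ is odd, the diagram has an end on the circle. So \eqref{eq-color} says exactly that coloring the punctures of the class $\pi$ by $\kappa_\pi$ extends, face by face, to a coloring of the kind required for an even diagram. Conversely, such a coloring is constant on the punctures of each boundary component, so it defines numbers $\kappa_\pi$.

(b) The inclusions $\supset$ are clear. Let $\vm\in L_n$. Pairing with $2\ve_e\in L$ and using \eqref{eq-Q}, we find that $f_c(\vm)\bmod N$ is constant on each class. Put $\mu_\pi=\min_{c\in\pi}f_c(\vm)$. Then $\vm=\sum_\pi\mu_\pi\vm_\pi+N\vm'$ with $\vm'\in\Gamma$. Since $NQ(\vm',L)\subset4N\BZ$, we have $\vm'\in L_4$. If $\vm\in\Gamma$, then all $\mu_\pi\ge0$.

(c) Let $t$ be the number of triangles. Counting sides and computing the Euler characteristic give
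\[
3t=2|\lambda|-b,\qquad |\lambda|-t=a+b+d+2g-2.
\]
Hence $L/L^\circ$ is free of rank $|\lambda|-a-d=r$, and (b) gives $[L:L_n]=N^r[L:L_4]$.

Put $\epsilon=b_+-b$. The $t$ parity conditions defining $L$ are independent if $b>0$ and satisfy exactly one relation if $b=0$. Thus $[\BZ^\lambda:L]=2^{t-\epsilon}$. Clearly $[\BZ^\lambda:K]=2^{|\lambda|+b}$. By \eqref{eq-color}, a sum $\sum_\pi\kappa_\pi\vm_\pi$ lies in $K$ if and only if $\kappa_\pi\bmod2$ is independent of $\pi$ and, when $b>0$, is zero. Thus $[L_4:K]=2^{a+d-\epsilon}$. Therefore
\[
\log_2[L:L_4]=(|\lambda|+b)-(t-\epsilon)-(a+d-\epsilon)=2g+2b_+-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-center}(b) and (c)]
Let $C$ be the subalgebra generated by the elements listed in (b). It is central by Lemmas~\ref{lem-comm} and \ref{lem-lattice}(a). By Lemma~\ref{lem-lattice}(b) and \eqref{eq-degF}, every vector in $\Gamma\cap L_n$ is the degree of an element of $C$. By Proposition~\ref{prop-deg}, every nonzero central element has degree in $\Gamma\cap L_n$, so we can lower its degree by subtracting an element of $C$. As $\BN^\lambda$ is well ordered, $C$ is the center.

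Choose $x_1,\dots,x_k\in B^+$ whose degrees generate $\Gamma$. Since $n\Gamma\subset\Gamma\cap L_n$, the same induction shows that the $x_i$ generate $\pS(\fS)$ as an algebra, and that the monomials $x_1^{i_1}\cdots x_k^{i_k}$ with all exponents below $n$ generate it as a $C$-module. It is a domain by Proposition~\ref{prop-deg}.

Basis elements whose degrees lie in distinct cosets of $L_n$ are linearly independent over $C$. Every coset meets $\Gamma$, so the rank is at least $[L:L_n]$. The quantum torus of $(L,Q)$ has rank $[L:L_n]$ over its center and contains $\pS(\fS)$. The rank is the square of the PI degree, which cannot increase on passing to a subalgebra. So the rank is exactly $[L:L_n]$.

Finally, by \eqref{eq-loc}, $\rS(\fS)$ is the localization of $\pS(\fS)$ at the central elements $A_E$. This gives the assertions about $\rS(\fS)$.
\end{proof}

\section{Irreducible representations and Azumaya loci}\label{sec-Azu}

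In this section $\fS$ is quasi-triangulable, $q$ is any root of unity, and $S=\rS(\fS)$. We construct the simple modules in an adapted chart, count them, and then express the answer in terms of $\fm$.

By Theorem~\ref{thm-center} and \cite[Theorem 1.4]{HW}, $S$ is finitely generated and finite over its center. So its simple modules are finite dimensional, and each maximal ideal $\fm$ of the center is the central character of one of them. We say that such a module lies \emph{over} $\fm$. An arc is null for it exactly when the arc is null in the sense of Definition~\ref{def-main}.

Fix $\fm$ and an adapted $\Delta$ with set of null arcs $J$, and write $\bW=\bW_J$. By Proposition~\ref{prop-chart}, $\bW$ is the localization of $S$ at the central elements $A_\delta^n$, $\delta\in\Delta\setminus J$, none of which lies in $\fm$. We may therefore replace $S$ by $\bW$ and regard $\fm$ as a maximal ideal of its center. Since $\Delta$ is adapted, $A_\gamma$ and $B_\gamma$ ($\gamma\in J$) are nilpotent on every simple module over $\fm$. Let $N_\gamma$ be the order of $\omega_\gamma$. It equals $2N$ if $4\mid n$ and $\gamma$ is pending, and $N$ otherwise.

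\subsection{Construction of the simple modules}
On a simple $\bT_0$-module $X$, the elements $\alpha_p$ and $Y_\gamma$ act by scalars. Let $t_\gamma$ be the scalar of $Y_\gamma$. Call $X$ \emph{singular} if $P_\gamma(t_\gamma)=0$ for all $\gamma\in J$. In that case let $j_\gamma\le N_\gamma$ be the least positive integer with $P_\gamma(\omega_\gamma^{-j_\gamma}t_\gamma)=0$. For $\vk\in\BN^J$, write $B^\vk=\prod_\gamma B_\gamma^{k_\gamma}$.

\begin{lemma}\label{lem-modules}
There is a bijection $X\mapsto M(X)$ from the singular simple $\bT_0$-modules to the simple $\bW$-modules on which all $A_\gamma$ and $B_\gamma$ $(\gamma\in J)$ are nilpotent. The module $M(X)$ is $\BZ^J$-graded, and
\[
M(X)=\bigoplus_{0\le k_\gamma<j_\gamma}B^\vk X,\qquad \dim B^\vk X=\dim X.
\]
\end{lemma}

\begin{proof}
For singular $X$, let $\widehat M=\bigl(\bW/\sum_{\gamma\in J}\bW A_\gamma\bigr)\otimes_{\bT_0}X$. This is a graded module spanned by the spaces $B^\vk X$. Its component of degree zero is $X/\sum_\gamma B_\gamma A_\gamma X=X$. By \eqref{eq-gwa}, $Y_\gamma$ acts on $B^\vk X$ by $\omega_\gamma^{-k_\gamma}t_\gamma$, and
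\begin{equation}\label{eq-action}
A_\gamma B^\vk x\in\BC^\times P_\gamma(\omega_\gamma^{-k_\gamma}t_\gamma)\,B^{\vk-\ve_\gamma}x\qquad(x\in X,\ k_\gamma>0).
\end{equation}
Hence $\widehat M_\gamma=\sum_{k_\gamma\ge j_\gamma}B^\vk X$ is a graded submodule that does not meet degree zero. Put $M(X)=\widehat M/\sum_\gamma\widehat M_\gamma$.

The remaining spaces $B^\vk X$ have distinct joint eigenvalues for the $Y_\gamma$. By \eqref{eq-action}, $A(\vk)B^\vk$ acts on $X$ by a nonzero scalar when all $k_\gamma<j_\gamma$. So each of these spaces has dimension $\dim X$, and every nonzero submodule of $M(X)$ meets $X$. Thus $M(X)$ is simple. It determines $X$ as $\bigcap_\gamma\ker A_\gamma$.

Conversely, let $M$ be simple with all $A_\gamma,B_\gamma$ nilpotent. The $A_\gamma$ $q$-commute, so their common kernel is a nonzero $\bT_0$-module. A simple submodule $X$ of this kernel is singular because $B_\gamma A_\gamma=P_\gamma(Y_\gamma)$. Then $M$ is a quotient of $\widehat M$. The image of $\widehat M_\gamma$ is a submodule contained in $B_\gamma M\ne M$, so it is zero. Therefore $M\cong M(X)$.
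\end{proof}

Let $Z=\{\vk\in\BZ^\Delta\mid\Lambda(\vk,\BZ^\Delta)\subset n\BZ\}$ and $G=\BZ^\Delta/Z$. The pairing $q^\Lambda$ is nondegenerate on $G$, and we use it to identify $G$ with its character group. Since $\bT(\Delta)$ is a central localization of $S$, we have $|G|=D^2$.

Let $G_0\subset G$ be the image of $\BZ^{\Delta\setminus J}$, and let $H\subset G_0$ be generated by the $\vb_\gamma$ with $\gamma\in J$. Proposition~\ref{prop-seed}(b) gives
\begin{equation}\label{eq-H}
H=\{\chi\in G_0^\perp\mid\chi(\ve_\gamma)^{N_\gamma}=1\text{ for all }\gamma\in J\}\cong\prod_{\gamma\in J}\BZ/N_\gamma\BZ.
\end{equation}
Put
\[
\iota=[G_0^\perp:H],\qquad\rho=[G_0\cap G_0^\perp:H].
\]

\begin{proposition}\label{prop-count}
The number $\rho$ divides $\iota$, and $\iota\rho$ is a square. For each $\gamma\in J$, choose a root $t_\gamma$ of $P_\gamma\bmod\fm$ with $t_\gamma^{N_\gamma}\equiv Y_\gamma^{N_\gamma}\pmod\fm$. At least one such choice exists. Each choice gives exactly $\rho$ simple modules $M(X)$ over $\fm$, of dimension
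\[
\frac{D}{\sqrt{\iota\rho}}\prod_{\gamma\in J}\frac{j_\gamma}{N_\gamma},
\]
and every simple module over $\fm$ arises from exactly one choice.
\end{proposition}

\begin{proof}
A quantum torus at a root of unity is an Azumaya algebra. So the simple $\bT_0$-modules correspond to the characters of its center, and they all have the same dimension $D_0$, where
\[
D_0^2=[G_0:G_0\cap G_0^\perp]=\frac{|G|}{|G_0^\perp|\,|G_0\cap G_0^\perp|}=\frac{D^2}{|H|^2\iota\rho}.
\]
Thus $\iota\rho$ is a square, and Lemma~\ref{lem-modules} gives the dimension formula. Clearly $\rho\mid\iota$.

The center of $\bW$ is $\BZ^J$-graded. A homogeneous central element of nonzero degree is nilpotent on the graded module $M(X)$, so it acts by zero. Some $M(X)$ lies over $\fm$. Hence $\fm$ contains all such elements, and at least one choice of roots exists.

The part of the center of degree zero is spanned over $\BC[\alpha_p]_p$ by the $A(\vk)$ with $\vk\in Z\cap\BZ^{\Delta\setminus J}$. So $M(X)$ lies over $\fm$ exactly when the central character of $X$ extends the character of this subalgebra defined by $\fm$. These extensions form a torsor under the character group of $G_0\cap G_0^\perp$. Restricting characters to $H$ and using \eqref{eq-H}, we see that each tuple $(t_\gamma)$ of $N_\gamma$-th roots of the scalars $Y_\gamma^{N_\gamma}\bmod\fm$ occurs for exactly $\rho$ extensions. The singular ones are those with $P_\gamma(t_\gamma)=0$ for all $\gamma\in J$.
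\end{proof}

\subsection{The indices $\iota$ and $\rho$}
Let $z_J$ be the number of pending arcs in $J$. Consider the following condition.
\begin{enumerate}
\item[(E)] Every triangle of $\Delta$ has a side in $J$, and every arc of $\Delta$ enclosing an interior puncture lies in $J$.
\end{enumerate}

\begin{lemma}\label{lem-index}
We have $\iota=2^{s_J}$, where $s_J$ is given by the formula for $s(\fm)$ with $z$ replaced by $z_J$ and ``exceptional'' replaced by {\rm(E)}. Moreover, $\rho=1$ if $s_J$ is even, and $\rho=2$ if $s_J$ is odd.
\end{lemma}

\begin{proof}
Since $\iota\rho$ is a square, the assertion on $\rho$ follows once we know $\iota$ and that $\rho\le2$.

\textbf{Case 1: $n$ is odd.} All $N_\gamma$ equal $n$, so $H=G_0^\perp$ by \eqref{eq-H}. Thus $\iota=\rho=1$.

\textbf{Case 2: $n\equiv2\pmod4$.} By \eqref{eq-H}, $H$ is the odd part of $G_0^\perp$. So $\iota$ and $\rho$ are computed in the $2$-part of $G$. By \eqref{eq-mod2}, this part is $\mathcal E/(\mathcal E\cap\mathcal E^\perp)$, where $\mathcal E=\partial(\BZ^\Delta)$ is the space of vectors of even weight in $\mathbb F_2^b$. The radical $\mathcal E\cap\mathcal E^\perp$ has order $2$ if $b$ is even and is trivial if $b$ is odd.

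The ends of an arc in $J$ are joined by the other two sides of a triangle, and these are not in $J$. So the arcs outside $J$ connect all boundary punctures. Hence $\mathcal E_0=\partial(\BZ^{\Delta\setminus J})$ consists of all vectors of $\mathcal E$ that vanish at the $z_J$ circles enclosed by arcs of $J$. Its orthogonal complement $\mathcal E_0^\perp\subset\mathbb F_2^b$ consists of the vectors that are constant on the other $b-z_J$ coordinates. In particular $\rho\le|\mathcal E_0\cap\mathcal E_0^\perp|\le2$.

If $z_J=0$, then $\mathcal E_0=\mathcal E$ and $\iota=1$. Otherwise $\mathcal E\cap\mathcal E_0^\perp$ has dimension $z_J$. Dividing by the radical gives $\iota=2^{z_J}$ for odd $b$ and $\iota=2^{z_J-1}$ for even $b$.

\textbf{Case 3: $4\mid n$.} For $\chi\in G_0^\perp$ and $\delta\in\Delta$, put $\sigma(\delta)=\chi(\hat\ve_\delta)^N$. This is $1$ for $\delta\notin J$, and it is $\chi(\ve_\delta)^{N_\delta}$ for $\delta\in J$. By \eqref{eq-H}, $\iota$ is the number of functions $\sigma$ that arise.

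For a triangle $T$, let $\sigma(T)$ be the product of $\sigma$ over its sides, and let $\hat\ve_T$ be the sum of the $\hat\ve_\delta$ over its sides. Then $\partial\hat\ve_T=0$, so $2N\hat\ve_T\in Z$ by \eqref{eq-mod2}, and $\sigma(T)=\pm1$. At most one side of $T$ lies in $J$, so $\sigma$ takes values $\pm1$.

If $\delta$ is neither pending nor a boundary edge, then $N\vb_\delta\in Z$ by Proposition~\ref{prop-seed}(b), so $\chi(\vb_\delta)^N=1$. When $\delta$ separates triangles $T,T'$, this says $\sigma(T)=\sigma(T')$. When $\delta$ is a side of $T$ enclosing an interior puncture, it says $\sigma(\delta)=\sigma(T)$. Thus $\sigma(T)$ is independent of $T$. If it is $1$, then $\sigma$ is trivial. If it is $-1$, then (E) holds and $\sigma=-1$ on all of $J$. Hence $\rho\le\iota\le2$, and $\iota=1$ unless (E) holds.

Suppose (E) holds. Modulo $2$, the vector $\sum_{\gamma\in J}\vb_\gamma$ is the sum of the $\hat\ve_\delta$ over all triangles and all their sides $\delta\notin J$. A boundary edge occurs once in this sum, a pending arc contributes an even vector, and every other arc outside $J$ occurs twice. So
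\[
\mathbf u=\tfrac12\Bigl(\mathbf 1+\sum_{\gamma\in J}\vb_\gamma\Bigr)\in\BZ^\Delta.
\]
By \eqref{eq-mod2} and Proposition~\ref{prop-seed}(b), the character $\chi=q^{\Lambda(\mathbf u,\cdot)}$ lies in $G_0^\perp$ and satisfies $\chi(\ve_\gamma)^{N_\gamma}=q^{c_\gamma N_\gamma/2}=q^{n/2}=-1$ for $\gamma\in J$. As $J\ne\emptyset$, we get $\iota=2$.
\end{proof}

\subsection{Proof of the classification}
Let $\gamma\in J$, and consider the roots $t_\gamma$ allowed in Proposition~\ref{prop-count}. There are two exactly when $\gamma$ encloses an interior puncture $p$ and the roots $\zeta,\zeta^{-1}$ of $P_\gamma\bmod\fm$ satisfy $\zeta^2\in\langle q^4\rangle\setminus\{1\}$. This is condition \eqref{eq-special}. If $\zeta^2=q^{4j_p}$, then the choices $t_\gamma=\zeta$ and $t_\gamma=\zeta^{-1}$ give $j_\gamma=j_p$ and $j_\gamma=N-j_p$. In every other case there is one allowed root, and $j_\gamma=N_\gamma$.

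It remains to compare the data of the chart with Definition~\ref{def-main}.

\begin{lemma}\label{lem-intrinsic}
Let $\gamma\in J$.
\begin{enumerate}
\item[\rm(a)] If $\gamma$ encloses an interior puncture $p$ satisfying \eqref{eq-special}, then every arc enclosing $p$ is null.
\item[\rm(b)] If $n\equiv2\pmod4$ and $\gamma$ encloses a boundary circle $v$, then every arc enclosing $v$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $M=M(X)$ over $\fm$ with $t_\gamma=\zeta$, and let $w$ be the scalar by which $\alpha_p$ acts. Suppose that an arc $\delta$ enclosing $p$ is not null. By Proposition~\ref{prop-adapted}, $\delta$ belongs to an adapted quasi-triangulation $\Delta'$, with null set $J'\not\ni\delta$. None of the exchange polynomials of the arcs in $J'$ involves $\alpha_p$. So the chart $\bW_{J'}$ is a polynomial ring in $\alpha_p$ over a subalgebra. Consequently $M$ deforms to an $S$-module $\widetilde M=M\otimes\BC[\varepsilon]/(\varepsilon^2)$ on which $\alpha_p$ acts by $w+\varepsilon$. Central elements outside $\fm$ act invertibly on $\widetilde M$, so $\widetilde M$ is also a $\bW$-module.

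Write $Y=Y_\gamma$ and $\omega=q^4$. By Schur's lemma, the central element $Y^N$ acts on $\widetilde M$ by $\zeta^N(1+c\varepsilon)^N$ for some $c\in\BC$. Hence $\widetilde M$ is a direct sum of free $\BC[\varepsilon]/(\varepsilon^2)$-modules $\widetilde M_t$ on which $Y$ acts by $t(1+c\varepsilon)$. Here $t$ runs over the eigenvalues of $Y$ on $M$, which are
\[
\zeta,\ \omega^{-1}\zeta,\ \dots,\ \omega^{-(j_p-1)}\zeta=\omega\zeta^{-1}.
\]
Since $j_p<N$, neither $\omega\zeta$ nor $\zeta^{-1}$ is in this list. So $A_\gamma$ kills $\widetilde M_\zeta$, and $B_\gamma$ kills $\widetilde M_{\omega\zeta^{-1}}$. By \eqref{eq-gwa}, both $\zeta(1+c\varepsilon)$ and $\zeta^{-1}(1+c\varepsilon)$ are roots of $1+(w+\varepsilon)Y+Y^2$. Their difference is a unit. So their product is $1$, which gives $c=0$, and their sum is $-(w+\varepsilon)$, which gives $\varepsilon=0$. This is a contradiction.

(b) The parity of the number of ends on $v$ is a $\BZ/2$-grading of $S$. Inside $\bT(\Delta)$ it is the parity of the exponent of $A_\gamma$. So, if $\delta$ encloses $v$, then $A_\delta$ interchanges the parts of $M(X)$ with $k_\gamma$ even and with $k_\gamma$ odd. Since $j_\gamma=N$ is odd, these parts have different dimensions by Lemma~\ref{lem-modules}. Hence $A_\delta$ is not invertible on $M(X)$, and $\delta$ is null.
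\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Azu}]
If $\fm$ is exceptional, every adapted $\Delta$ satisfies (E). If it is not, some quasi-triangulation contains a triangle with no null side, or a non-null arc enclosing an interior puncture. Flipping null arcs preserves either feature, so Proposition~\ref{prop-adapted} gives an adapted $\Delta$ for which (E) fails. We may thus choose $\Delta$ so that (E) holds exactly when $\fm$ is exceptional.

By Lemma~\ref{lem-intrinsic}(b), $z_J=z$ when $n\equiv2\pmod4$. Hence $s_J=s(\fm)=s$ in all cases. Lemma~\ref{lem-index} gives $\sqrt{\iota\rho}=2^{\lceil s/2\rceil}$, with $\rho=1$ for even $s$ and $\rho=2$ for odd $s$. By Lemma~\ref{lem-intrinsic}(a), the arcs of $J$ with two allowed roots are those enclosing resonant punctures. Proposition~\ref{prop-count} now gives the classification and the dimensions.

Finally, $\fm$ lies in the Azumaya locus if and only if some simple module over it has dimension $D$ \cite[Theorem III.1.6]{BG}. By the dimension formula, this happens exactly when $\mathcal P_\fm=\emptyset$ and $s=0$.
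\end{proof}

\begin{remark}\label{rem-ex}
If $n$ is odd and there are no interior punctures, Theorem~\ref{thm-Azu} shows that $\rS(\fS)$ is an Azumaya algebra, for any number of boundary circles. This fails at both kinds of even order.
\begin{enumerate}
\item[(a)] Let $\fS$ be a bigon containing one boundary circle, let $n\equiv2\pmod4$, and let $J$ consist of the pending arc. Here $\bT_0$ is commutative, so Lemma~\ref{lem-modules} gives simple modules of dimension $N$, whereas $D=2N$.
\item[(b)] Let $\fS$ be a quadrilateral, let $n=4N$, and let $J$ consist of a diagonal. The simple $\bT_0$-modules have dimension $4N$, so Lemma~\ref{lem-modules} gives simple modules of dimension $4N^2$, whereas $D=8N^2$.
\end{enumerate}
\end{remark}

\end{document}
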